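\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lex}{<_{\mathrm{lex}}}

\title{On the Spaces in Which Plurality Points Always Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider finitely many voters in a metric space $X$, each of whom prefers the nearer of two proposals. A point is a \emph{plurality point} if it loses no head-to-head vote against another point of $X$. Such a point always exists on a line, on a tree, and in the rectilinear plane. In Euclidean space of dimension at least two it may fail to exist. We determine all complete geodesic spaces in which existence is guaranteed.
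\begin{itemize}
\item In $\R^d$ with the maximum norm, every set of voters has a plurality point, for every $d$. The plurality points are exactly the minimizers of the total distance to the voters, so one can be found in time polynomial in $d$ and the number of voters. The existence and the description extend to all finitely hyperconvex spaces.
\item Every other complete geodesic space contains five voters without a plurality point, and even without a $\beta$-plurality point for some $\beta<1$. In particular, a norm on $\R^d$ guarantees plurality points if and only if its unit ball is a parallelotope.
\item The same dividing line governs truthful facility location. A finitely hyperconvex space has a group-strategyproof rule that exactly minimizes the total distance. In any other complete geodesic space, such a rule for five voters cannot have approximation ratio below $3/2$.
\item The supremum $\beta^*(X)$ of the values $\beta$ for which $\beta$-plurality points always exist is at least the reciprocal of the expansion constant of $X$. Equality holds in every normed plane. For the $L_1$-metric in dimensions three and four, $\beta^*=2/3$.
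\end{itemize}
\end{abstract}

\section{Introduction}

\paragraph{Background.}
In the spatial model of voting, decisions are points of a metric space. Every voter has an ideal point and ranks decisions by their distance from it. The first question about such a model is whether majority voting has an equilibrium. On the real line the answer is Black's median voter theorem~\cite{Black}: no proposal defeats a median of the ideal points. In Euclidean space of dimension at least two, Plott~\cite{Plott} showed that equilibrium requires a symmetry among the voters which small perturbations destroy.

Other ways of measuring distance can behave better. Equilibria always exist on trees~\cite{HT}. They also exist in the plane with the $L_1$-metric, but not in $\R^3$ with that metric~\cite{WT}; see de Berg et al.~\cite{BGM} for algorithms. Bandelt and Barth\'elemy~\cite{BB} treated median graphs, where existence requires the absence of three-dimensional cubes, and Bandelt~\cite{Bandelt} studied the networks in which equilibria always exist and minimize the total distance. Durier~\cite{Durier} described the equilibria of a given electorate in a normed space, with the most detailed results in the plane. The geometries for which these works guarantee existence have dimension one or two. We show that dimension is not the obstacle. What matters is how balls intersect.

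\paragraph{Plurality points in metric spaces: definitions and main questions.}
Let $X$ be a metric space, with distances written $|xy|$, and let $V=\{v_1,\dots,v_n\}$ be a multiset of voters in $X$. Every point of $X$ is an allowed proposal. Following Aronov, de Berg, Gudmundsson, and Horton~\cite{ABGH}, for $0<\beta\le1$ we call $p\in X$ a \emph{$\beta$-plurality point} for $V$ if
\[
 \#\{i:\beta|pv_i|<|qv_i|\}\ \ge\ \#\{i:\beta|pv_i|>|qv_i|\}\qquad\text{for all } q\in X .
\]
The voters counted on the left are \emph{won} by $p$, and those on the right are won by $q$. A \emph{plurality point} is a $1$-plurality point; it is a $\beta$-plurality point for every $\beta\le 1$. A \emph{Condorcet point} is a point $p$ such that no $q$ is strictly closer than $p$ to more than $n/2$ voters. Every plurality point is a Condorcet point. A \emph{Weber point} is a minimizer of $\sum_i|pv_i|$. Finally, let
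\[
 \beta^*(X):=\sup\{\beta:\text{every finite multiset in $X$ has a $\beta$-plurality point}\}.
\]

Aronov et al.\ introduced $\beta$-plurality as a remedy for non-existence. They proved that $\beta^*=\sqrt3/2$ in the Euclidean plane and $\beta^*\ge1/\sqrt d$ in Euclidean $d$-space, and they asked about other metrics, in particular the $L_1$-metric. Filtser and Filtser~\cite{FF} proved $\beta^*\ge0.557$ in every Euclidean space and $\beta^*\ge\sqrt2-1$ in every metric space, and they showed that a circle has $\beta^*=1/2$. Cookson, Deltl, and Oh~\cite{CDO} recently proved that $\beta^*(X)\ge1/2$ for all $X$, which settles the worst case.

We ask how $\beta^*(X)$ depends on the geometry of $X$. Above all, in which spaces is no remedy needed?

\paragraph{Results.}
The answer is a property introduced by Nachbin~\cite{Nachbin} and by Aronszajn and Panitchpakdi~\cite{AP} in the study of extension theorems. A space is \emph{$m$-hyperconvex} if any $m$ closed balls $B(x_i,r_i)$ with $r_i+r_j\ge|x_ix_j|$ for all $i,j$ have a common point. It is \emph{finitely hyperconvex} if this holds for every $m$. Examples are metric trees and the space $\ell_\infty^d$, that is, $\R^d$ with the maximum norm. In $\ell_\infty^d$ a voter judges a proposal by the issue on which it is furthest from her ideal.

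In Section~\ref{sec:exist} we prove that plurality points always exist in a finitely hyperconvex space, and that they coincide with the Weber points. In Section~\ref{sec:converse} we prove the converse. Together these give our main result, Theorem~\ref{thm:main}:
\begin{quote}
\emph{A complete geodesic space has a plurality point for every finite set of voters if and only if it is finitely hyperconvex. If it is not, then five voters suffice to show that $\beta^*(X)<1$.}
\end{quote}
Thus the median voter theorem extends to every dimension, and up to a linear change of coordinates it extends for exactly one norm. The rectilinear plane qualifies because it is isometric to $\ell^2_\infty$.

In Section~\ref{sec:truthful} we let the voters misreport their positions. The standard strategyproof rule in $\R^d$ is the coordinate-wise median. Gravin and Jia~\cite{GJ} showed that its approximation ratio for the total distance in $\ell_\infty^d$ tends to $3$ as $d$ grows. We show that the lexicographically smallest Weber point, which has ratio $1$, is strategyproof even against coalitions. We also show that optimal group-strategyproof rules characterize finite hyperconvexity among complete geodesic spaces.

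In Section~\ref{sec:beta} we turn to the remaining spaces. We determine $\beta^*$ for every normed plane, which extends the planar theorem of~\cite{ABGH} to all norms. We also determine $\beta^*$ for the $L_1$-metric in dimensions three and four.

The existence proof uses a known linear program. Its minimal feasible solutions form the tight span of Isbell~\cite{Isbell} and Dress~\cite{Dress}. Its dual is a fractional matching problem, whose connection with Weber points was found by Tamir and Mitchell~\cite{TM} for trees and the rectilinear plane, and by Hatzl and Karrenbauer~\cite{HK} for $\ell_\infty^d$. Cookson et al.~\cite{CDO} derive their bound from Scarf's theorem, and they mention, without details, an earlier proof for a single winner that rounds a linear program. That proof may be close to the special case of Lemma~\ref{lem:expansion} that gives $\beta^*\ge 1/2$. To our knowledge the existence theorem for $\ell_\infty^d$ with $d\ge3$, its converse, and the results on strategyproofness are new.

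\paragraph{Notation.}
A space is \emph{geodesic} if any two points are joined by an isometric copy of an interval. Geodesic spaces are $2$-hyperconvex, and an $m$-hyperconvex space is $k$-hyperconvex for all $k\le m$. A point $p$ lies \emph{between} $x$ and $y$ if $|xp|+|py|=|xy|$. We write $\ell_1^d$ for $\R^d$ with the $L_1$-metric.

Given points $x_1,\dots,x_m$, a vector $r\in\R^m$ is \emph{feasible} if $r_i+r_j\ge|x_ix_j|$ for all $i$ and $j$. The case $i=j$ is included, so $r\ge0$. The pair $(i,j)$ is \emph{tight} if equality holds. The \emph{distance vector} $(|qx_1|,\dots,|qx_m|)$ of any point $q$ is feasible, by the triangle inequality.

We sometimes give the voters positive weights $w_i$, and write $w(I):=\sum_{i\in I}w_i$. The \emph{margin} of $p$ over $q$ is
\[
 M_V(p,q):=\sum_{i=1}^n w_i\,\sgn\bigl(|qv_i|-|pv_i|\bigr).
\]
A weighted plurality point satisfies $M_V(p,q)\ge0$ for all $q$, and a weighted Weber point minimizes $\sum_iw_i|pv_i|$. Unless stated otherwise, all weights are $1$.

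\section{Existence of plurality points}\label{sec:exist}

Fix weighted voters $v_1,\dots,v_n$ in an arbitrary metric space. We first hold the election among feasible vectors instead of points, with voter $i$ preferring a smaller $i$-th coordinate. Call a feasible vector \emph{optimal} if it solves the linear program
\begin{equation}\label{eq:lp}
 \text{minimize }\sum_i w_ir_i\qquad\text{subject to }r_i+r_j\ge|v_iv_j|\text{ for all }i,j .
\end{equation}
The program is feasible and bounded below, so an optimal vector exists. For a set $I$ of voters, let $\mathbf 1_I$ be its indicator vector.

\begin{observation}\label{obs:perturb}
Let $r$ be feasible. Let $I$ and $J$ be disjoint sets of voters such that every tight pair $(i,j)$ with $i\in I$ has $j\in J$. Then $r-\eps\mathbf 1_I+\eps\mathbf 1_J$ is feasible for all sufficiently small $\eps>0$.
\end{observation}
\begin{proof}
If a tight pair has a member in $I$, then its other member is in $J$, and the sum of the two coordinates is unchanged. For any other tight pair the sum does not decrease. The remaining constraints have positive slack.
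\end{proof}

The next lemma says that the optimal vectors are exactly the winners of this election.

\begin{lemma}\label{lem:lp}
A feasible vector $r$ is optimal if and only if every feasible vector $s$ satisfies
\begin{equation}\label{eq:vote}
 w(\{i:s_i<r_i\})\ \le\ w(\{i:s_i>r_i\}).
\end{equation}
\end{lemma}
\begin{proof}
For a feasible $s$, put $\delta:=s-r$. If $(i,j)$ is tight for $r$, then $\delta_i+\delta_j\ge0$. Hence, for every $t\ge0$, the sets
\[
 I_t:=\{i:\delta_i<-t\}\qquad\text{and}\qquad J_t:=\{i:\delta_i>t\}
\]
satisfy the hypothesis of Observation~\ref{obs:perturb}.

Suppose that $r$ is optimal. For small $\eps>0$ the vector $r-\eps\mathbf 1_{I_0}+\eps\mathbf 1_{J_0}$ is feasible, so its objective value is at least that of $r$. This gives $w(I_0)\le w(J_0)$, which is~\eqref{eq:vote}.

Suppose that $r$ is not optimal, and take $s$ with a smaller objective value. Then
\[
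 0>\sum_iw_i\delta_i=\int_0^\infty\bigl(w(J_t)-w(I_t)\bigr)\,dt ,
\]
so $w(I_t)>w(J_t)$ for some $t\ge0$. For small $\eps>0$, the feasible vector $r-\eps\mathbf 1_{I_t}+\eps\mathbf 1_{J_t}$ violates~\eqref{eq:vote}.
\end{proof}

Finite hyperconvexity lets us pass from vectors back to points.

\begin{theorem}\label{thm:exist}
Let $V$ be a finite multiset of weighted voters in a finitely hyperconvex space. Then $V$ has a plurality point, and the plurality points of $V$ are exactly its Weber points.
\end{theorem}
\begin{proof}
Let $r$ be optimal, and take a point in $\bigcap_iB(v_i,r_i)$. Its distance vector is feasible and is at most $r$ in every coordinate, so it is optimal. Thus Weber points exist, and a point is a Weber point if and only if its distance vector is optimal.

Now let $p$ be any point, and let $r$ be its distance vector. If $r$ is optimal, apply Lemma~\ref{lem:lp} with $s$ the distance vector of an arbitrary point $q$. This gives $M_V(p,q)\ge0$, so $p$ is a plurality point.

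If $r$ is not optimal, take a feasible $s$ that violates~\eqref{eq:vote}, and a point $q\in\bigcap_iB(v_i,s_i)$. Every voter with $s_i<r_i$ strictly prefers $q$. Only voters with $s_i>r_i$ can strictly prefer $p$. Hence $M_V(p,q)<0$.
\end{proof}

\begin{corollary}\label{cor:linf}
For every $d$, every finite multiset of voters in $\ell_\infty^d$ has a plurality point. For rational input, one can be computed in time polynomial in $n$, $d$, and the length of the coordinates.
\end{corollary}
\begin{proof}
Let $r$ be feasible, and write $v_{i,k}$ for the $k$-th coordinate of $v_i$. Feasibility gives $v_{i,k}-r_i\le v_{j,k}+r_j$ for all $i,j,k$. So the point $p$ with coordinates $p_k:=\max_i(v_{i,k}-r_i)$ lies in every ball $B(v_i,r_i)$. This shows that $\ell_\infty^d$ is finitely hyperconvex. If $r$ is obtained by solving~\eqref{eq:lp}, then $p$ is a plurality point.
\end{proof}

There is also a discrete version. A connected graph is a \emph{Helly graph} if every finite family of pairwise intersecting balls in it has a common vertex.

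\begin{corollary}\label{cor:helly}
In the shortest-path metric on the vertices of a Helly graph, every finite multiset of voters has a Condorcet point.
\end{corollary}
\begin{proof}
Let $r$ be optimal. The balls $B(v_i,\lceil r_i\rceil)$ intersect pairwise, so they share a vertex $p$. If $v_i$ strictly prefers a vertex $q$ to $p$, then $|qv_i|\le\lceil r_i\rceil-1<r_i$. By Lemma~\ref{lem:lp}, this holds for at most $n/2$ voters.
\end{proof}

\section{Five voters exclude all other spaces}\label{sec:converse}

For the converse we must produce a common point of given balls from the outcomes of elections. We will shrink one of the balls to a point while keeping it in contact with the others. The elections tell us in which direction to move its center.

\begin{observation}\label{obs:beat}
Let $X$ be $k$-hyperconvex with $k\ge2$, and let $0<\beta\le1$. Suppose that $p,c_1,\dots,c_k\in X$ satisfy $\beta(|pc_i|+|pc_j|)>|c_ic_j|$ for all $i\ne j$. Then some $q\in X$ satisfies $|qc_i|<\beta|pc_i|$ for all $i$.
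\end{observation}
\begin{proof}
Since $\beta\le1$, the hypothesis forces $p\ne c_i$ for all $i$. Hence the radii $\beta|pc_i|-\eps$ are feasible for small $\eps>0$. Take $q$ in the intersection of the corresponding balls.
\end{proof}

\begin{lemma}\label{lem:corner}
Let $k\in\{2,3\}$. Let $X$ be a $k$-hyperconvex space in which every multiset of five voters has a Condorcet point. Then for all $a,b_1,\dots,b_k\in X$ there is a point $p$ that lies between $a$ and $b_j$ for every $j$, and between $b_i$ and $b_j$ for some $i\ne j$.
\end{lemma}
\begin{proof}
If $k=2$, put $b_3:=b_2$. Let $p$ be a Condorcet point for $\{a,a,b_1,b_2,b_3\}$. We use Observation~\ref{obs:beat} with $\beta=1$. If $p$ were not between $a$ and $b_j$, then some point would be strictly preferred to $p$ by the three voters $a,a,b_j$. If $p$ were between no two of $b_1,\dots,b_k$, then some point would be strictly preferred to $p$ by the three voters $b_1,b_2,b_3$. Both are impossible.
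\end{proof}

\begin{lemma}\label{lem:four}
A geodesic space in which every multiset of five voters has a Condorcet point is $4$-hyperconvex.
\end{lemma}
\begin{proof}
The space $X$ is $2$-hyperconvex. So it suffices to show, for $m\in\{2,3\}$, that if $X$ is $m$-hyperconvex then it is $(m+1)$-hyperconvex. Consider balls $B(a_0,\rho_0),B(b_1,r_1),\dots,B(b_m,r_m)$ with feasible radii. Call a pair $(a,\rho)$ with $a\in X$ and $\rho\ge0$ \emph{admissible} if
\[
 |aa_0|+\rho\le\rho_0\qquad\text{and}\qquad|ab_j|\le\rho+r_j\quad\text{for }1\le j\le m .
\]
The pair $(a_0,\rho_0)$ is admissible. If some pair $(a,0)$ is admissible, then $a$ lies in all $m+1$ balls and we are done. Assume that there is no such pair.

Choose an admissible pair $(a,\rho)$ for which $T:=\{j:|ab_j|=\rho+r_j\}$ is as large as possible. The set $T$ is not empty, since otherwise we could decrease $\rho$ until it reaches $0$ or one of these equalities appears.

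We claim that some point $p$ with $|ap|\ge\rho$ lies between $a$ and $b_j$ for all $j\in T$. If $T=\{j\}$, take $p=b_j$. Otherwise apply Lemma~\ref{lem:corner} to $a$ and the points $b_j$ with $j\in T$. The resulting point satisfies $|pb_j|=\rho+r_j-|ap|$ for all $j\in T$, and it lies between $b_i$ and $b_j$ for two indices $i,j\in T$. Therefore
\[
 r_i+r_j\ \ge\ |b_ib_j|\ =\ |pb_i|+|pb_j|\ =\ r_i+r_j+2(\rho-|ap|),
\]
and the claim follows.

For $0\le t\le\rho$, let $a(t)$ be the point at distance $t$ from $a$ on a fixed geodesic from $a$ to $p$. Then $|a(t)a_0|+(\rho-t)\le\rho_0$. For $j\in T$, the point $a(t)$ lies between $a$ and $b_j$, so
\[
 |a(t)b_j|=|ab_j|-t=(\rho-t)+r_j .
\]
For $j\notin T$, the inequality $|a(t)b_j|<(\rho-t)+r_j$ holds at $t=0$. If all these strict inequalities hold throughout $[0,\rho]$, then $(a(\rho),0)$ is admissible. Otherwise, at the first $t$ for which one of them becomes an equality, $(a(t),\rho-t)$ is an admissible pair with a larger set $T$. Either case is a contradiction.
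\end{proof}

Next we weaken the hypothesis to approximate equilibria. A space is \emph{almost $m$-hyperconvex} if any $m$ balls with feasible radii have a common point once all radii are increased by $\eps$, for every $\eps>0$.

\begin{lemma}\label{lem:almost}
Let $X$ be a geodesic space in which every multiset of five voters has a $\beta$-plurality point for every $\beta<1$. Then $X$ is almost $4$-hyperconvex.
\end{lemma}
\begin{proof}
We pass to an ultrapower. Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers. Let $X'$ be the space of bounded sequences in $X$, with distance $\lim_{\mathcal U}|x_ky_k|$ and with sequences at distance zero identified. The space $X'$ is geodesic, because two sequences can be joined term by term by constant-speed geodesics.

Take five voters $(v_{i,k})_k$ in $X'$, where $1\le i\le5$. Put $\beta_k:=k/(k+1)$, and let $p_k$ be a $\beta_k$-plurality point for $V_k:=\{v_{1,k},\dots,v_{5,k}\}$. Let $D$ bound the diameters of all $V_k$. Then $|p_kv_{1,k}|\le3D$, since otherwise $\beta_k|p_kv_{i,k}|>D$ for all $i$, and the proposal $v_{1,k}$ would win every voter. So $p:=(p_k)_k$ is a point of $X'$.

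Suppose that three of the voters strictly prefer some $(q_k)_k\in X'$ to $p$. Since $\beta_k\to1$, for $\mathcal U$-almost all $k$ these three voters satisfy $|q_kv_{i,k}|<\beta_k|p_kv_{i,k}|$. This contradicts the choice of $p_k$. Hence $p$ is a Condorcet point, and $X'$ is $4$-hyperconvex by Lemma~\ref{lem:four}.

Now take four balls in $X$ with feasible radii, and regard their centers as constant sequences. The corresponding balls in $X'$ have a common point $(x_k)_k$. For any $\eps>0$ and $\mathcal U$-almost all $k$, the point $x_k$ lies in the four enlarged balls.
\end{proof}

To pass from four balls to any finite number, we use two results of Miesch and Pav\'on~\cite[Theorems 1.1 and 1.2]{MP}, which extend work of Lindenstrauss~\cite{Lind} on Banach spaces:
\begin{itemize}
\item a complete, almost $m$-hyperconvex metric space with $m\ge3$ is $m$-hyperconvex;
\item a complete $4$-hyperconvex metric space is finitely hyperconvex.
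\end{itemize}

\begin{theorem}\label{thm:main}
For a complete geodesic space $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is finitely hyperconvex.
\item[(ii)] Every finite multiset of voters in $X$ has a plurality point.
\item[(iii)] Every multiset of five voters in $X$ has a Condorcet point.
\item[(iv)] $\beta^*(X)=1$.
\item[(v)] Every multiset of five voters in $X$ has a $\beta$-plurality point for every $\beta<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:exist} gives (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii) and (ii)$\Rightarrow$(iv)$\Rightarrow$(v) follow from the definitions. Lemmas~\ref{lem:four} and~\ref{lem:almost}, combined with the two results above, give (iii)$\Rightarrow$(i) and (v)$\Rightarrow$(i).
\end{proof}

The finitely hyperconvex Banach spaces are classically known. In dimension $d$ the only one, up to linear isometry, is $\ell_\infty^d$~\cite{Nachbin}. In general they are the real Banach spaces whose dual is isometric to a space $L_1(\mu)$~\cite{Lind}.

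\begin{corollary}\label{cor:norms}
A norm on $\R^d$ guarantees a plurality point for every finite multiset of voters if and only if its unit ball is a parallelotope. Every other norm has $\beta^*<1$. A real Banach space guarantees plurality points if and only if its dual is isometric to a space $L_1(\mu)$.
\end{corollary}

The number five in Theorem~\ref{thm:main} cannot be lowered. In $\ell_1^3$, the coordinate-wise median of three voters lies between any two of them. It is therefore a Condorcet point for these three, and it remains one when a fourth voter is added. With one or two voters, either voter is a Condorcet point. Yet the unit ball of $\ell_1^3$ is not a parallelotope.

\section{Choosing a plurality point truthfully}\label{sec:truthful}

A \emph{rule} for $n$ voters is a map $f\colon X^n\to X$ from reported positions to an outcome. A \emph{manipulation} consists of a nonempty set $S$ of voters and two profiles $V,V'$ that agree outside $S$, such that $|v_i\,f(V')|<|v_i\,f(V)|$ for all $i\in S$. Here $v_i$ is the position of voter $i$ in $V$. A rule is \emph{group-strategyproof} if it has no manipulation; in particular, no single voter can gain by lying. It has \emph{approximation ratio} at most $c$ if $\sum_i|v_i\,f(V)|\le c\sum_i|v_iq|$ for all $V$ and $q$. It is \emph{anonymous} if it does not depend on the order of the voters.

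It is a classical principle that choosing a strict majority winner, on a domain where one always exists, is immune to manipulation; see Moulin~\cite{Moulin}. In our spaces many voters can be indifferent between two points, so ties must be broken with care. We use the following fact. Given a manipulation, put $p:=f(V)$ and $q:=f(V')$. Every member of $S$ votes for $q$ in $V$, and the other votes do not change. Hence, for any fixed weights,
\begin{equation}\label{eq:manip}
 M_V(p,q)\le M_{V'}(p,q).
\end{equation}

\begin{lemma}\label{lem:gsp}
In a finitely hyperconvex space there is, for every $n$, a group-strategyproof rule that always returns a Weber point.
\end{lemma}
\begin{proof}
Give voter $i$ the weight $w_i:=1+2^{-i}$, and let $f(V)$ be any weighted plurality point of $V$. It exists by Theorem~\ref{thm:exist}. A weighted margin has the form
\[
 \sum_i\sigma_i+\sum_i2^{-i}\sigma_i\qquad\text{with }\sigma_i\in\{-1,0,1\}.
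\]
The first sum is the unweighted margin, which is an integer. The second lies in $(-1,1)$, and it vanishes only if all $\sigma_i$ do. So a nonnegative weighted margin implies a nonnegative unweighted margin. Thus $f(V)$ is an unweighted plurality point, and hence a Weber point. Moreover, a weighted margin is zero only if all voters are indifferent.

Suppose there is a manipulation, with outcomes $p=f(V)$ and $q=f(V')$. The members of $S$ are not indifferent, so the weighted margin satisfies $M_V(p,q)>0$. Since $q$ is a weighted plurality point for $V'$, we have $M_{V'}(p,q)\le0$. This contradicts~\eqref{eq:manip}.
\end{proof}

For the maximum norm there is an explicit rule that treats the voters equally. The Weber points of $V$ form a nonempty compact set, so there is a lexicographically smallest one.

\begin{lemma}\label{lem:lex}
In $\ell_\infty^d$, the rule $f$ that returns the lexicographically smallest Weber point is group-strategyproof.
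\end{lemma}
\begin{proof}
All margins $M_V$ in this proof have unit weights. We first show that
\begin{equation}\label{eq:lex}
 q\ne f(V)\ \text{ and }\ M_V(f(V),q)=0\quad\Longrightarrow\quad f(V)\lex q .
\end{equation}
Choose $R>0$ such that the cube $Q:=[-R,R]^d$ contains $q$ and all Weber points of $V$. For $1\le k\le d$, add an auxiliary voter of weight $2^{-k}$ at $z_k:=-3Re_k$, where $e_k$ is the $k$-th unit vector. Note that $|z_kx|=3R+x_k$ for all $x\in Q$. Let $p$ be a weighted plurality point of the enlarged set of voters. Then every point $x$ satisfies
\[
 M_V(p,x)+\sum_{k=1}^d2^{-k}\sgn\bigl(|z_kx|-|z_kp|\bigr)\ \ge\ 0 .
\]
The first term is an integer and the second lies in $(-1,1)$, so $M_V(p,x)\ge0$. Thus $p$ is a plurality point of $V$. By Theorem~\ref{thm:exist} it is a Weber point of $V$, and so $p\in Q$.

If $x\in Q\setminus\{p\}$ and $M_V(p,x)=0$, the inequality becomes $\sum_k2^{-k}\sgn(x_k-p_k)\ge0$, which means that $p\lex x$. This applies to every Weber point $x\ne p$, because the margin between two plurality points is zero. Hence $p=f(V)$, and taking $x=q$ proves~\eqref{eq:lex}.

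Now suppose there is a manipulation, with outcomes $p=f(V)$ and $q=f(V')$, so that $p\ne q$. Theorem~\ref{thm:exist} and~\eqref{eq:manip} give
\[
 0\le M_V(p,q)\le M_{V'}(p,q)\le0 .
\]
Applying~\eqref{eq:lex} to $V$ and to $V'$ gives both $p\lex q$ and $q\lex p$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:gsp-converse}
In any metric space, a group-strategyproof rule for five voters with approximation ratio less than $3/2$ always returns a Condorcet point.
\end{lemma}
\begin{proof}
Suppose that three voters report $q$ and the outcome is $p\ne q$. Move the other two voters to $p$. The outcome must still be $p$, since otherwise these two would gain by reporting their former positions. In the new profile the total distance is $3|pq|$ at $p$ and $2|pq|$ at $q$, contrary to the assumed ratio.

So any three voters can obtain any point $q$ by all reporting it. If three voters strictly preferred some point to the outcome, they would therefore have a manipulation.
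\end{proof}

The three lemmas and Theorem~\ref{thm:main} give the following dichotomy.

\begin{theorem}\label{thm:gsp}
Let $X$ be a complete geodesic space.
\begin{enumerate}
\item[(i)] If $X$ is finitely hyperconvex, then for every $n$ there is a group-strategyproof rule with approximation ratio~$1$. For $X=\ell_\infty^d$ there is such a rule that is also anonymous and computable in polynomial time.
\item[(ii)] If $X$ is not finitely hyperconvex, then no group-strategyproof rule for five voters has approximation ratio less than $3/2$.
\end{enumerate}
\end{theorem}

For the running time in (i), note that the Weber problem in $\ell_\infty^d$ is a linear program with $n+d$ variables and $2nd$ constraints. Its lexicographically smallest solution is found by solving $d$ further linear programs.

\section{Bounds on $\beta^*(X)$}\label{sec:beta}

The \emph{expansion constant} $E(X)$ measures how far $X$ is from being finitely hyperconvex. It is the infimum of all $\lambda\ge1$ such that $\bigcap_iB(x_i,\lambda r_i)\neq\emptyset$ for all finitely many points $x_i$ and all feasible $r$. This is Gr\"unbaum's constant~\cite{G59,G60}, restricted to finite families; in a finite-dimensional normed space the restriction makes no difference, by compactness. Gr\"unbaum~\cite{G59} proved that $E(X)\le2d/(d+1)$ for every $d$-dimensional normed space, and that $E(X)=\sqrt{2d/(d+1)}$ for Euclidean $d$-space.

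\begin{lemma}\label{lem:expansion}
Every metric space satisfies $\beta^*(X)\ge1/E(X)$.
\end{lemma}
\begin{proof}
Let $\lambda>E(X)$ and $\beta<1/\lambda$. Given $V$, take an optimal vector $r$ and a point $p$ with $|pv_i|\le\lambda r_i$ for all $i$. The proposal $q=p$ wins no voter against $p$, so let $q\ne p$. By Lemma~\ref{lem:lp}, at least $n/2$ voters satisfy $|qv_i|\ge r_i$. For such a voter we have $|pv_i|\le\lambda|qv_i|$. This forces $|qv_i|>0$, because $p\ne q$. Hence $\beta|pv_i|<|qv_i|$, and $p$ wins at least half of the voters.
\end{proof}

We always have $E(X)\le2$, since the center of a smallest ball lies in all the doubled balls. So the lemma includes the bound $\beta^*(X)\ge1/2$ of~\cite{CDO}. For Euclidean space it gives $\beta^*\ge\sqrt{(d+1)/(2d)}$. This equals the tight value of~\cite{ABGH} for $d=2$ and exceeds the bounds of~\cite{ABGH,FF} for $d\ge3$, where we do not claim that it is tight.

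\paragraph{A tight bound in every normed plane.}
In dimension two, three voters suffice to match Lemma~\ref{lem:expansion}.

\begin{lemma}\label{lem:plane}
Let $X$ be a two-dimensional normed space, and let $1/E(X)<\beta\le1$. Then some set of three voters has no $\beta$-plurality point.
\end{lemma}
\begin{proof}
Put $\lambda:=1/\beta$, so that $1\le\lambda<E(X)$. By Helly's theorem there are points $x_1,x_2,x_3$ and a feasible $r$ such that the three balls $B(x_i,\lambda r_i)$ have no common point. In any such configuration all radii are positive, since a center of radius zero would lie in all three balls.

We first make all three pairs tight. Decrease the radii one at a time until each index is in a tight pair. Then at least two pairs are tight, say $(1,2)$ and $(1,3)$. Move $x_2$ along the segment towards $x_1$ by a distance $t$, and decrease $r_2$ by $t$. The pair $(1,2)$ stays tight. Since $\lambda\ge1$, the new ball $B(x_2,\lambda r_2)$ is contained in the old one, so there is still no common point. The radius cannot reach zero while the vector is feasible. Hence the pair $(2,3)$ becomes tight first, and we stop there.

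Let $o$ minimize the convex function $z\mapsto\max_i|zx_i|/r_i$, and let $\mu$ be the minimum value. Then $\mu>\lambda$. The subdifferential at $o$ contains zero. So there are numbers $t_i\ge0$, not all zero, and linear functionals $\varphi_i$ of norm one such that
\[
 \sum_it_i\varphi_i=0,\qquad\text{and}\qquad\varphi_i(x_i-o)=\mu r_i\ \text{ whenever }t_i>0 .
\]
Consequently every point $p$ satisfies
\begin{equation}\label{eq:dual}
 \sum_it_i|px_i|\ \ge\ \sum_it_i\varphi_i(x_i-p)\ =\ \sum_it_i\varphi_i(x_i-o)\ =\ \mu\sum_it_ir_i .
\end{equation}
Because $\sum_it_i\varphi_i=0$ and the functionals have norm one, each $t_i$ is at most the sum of the other two. For $\{i,j,k\}=\{1,2,3\}$, put $c_{ij}:=(t_i+t_j-t_k)/2$. These numbers are nonnegative, not all zero, and satisfy $t_i=c_{ij}+c_{ik}$. As all pairs are tight, \eqref{eq:dual} becomes
\[
 \sum_{i<j}c_{ij}\bigl(|px_i|+|px_j|\bigr)\ \ge\ \mu\sum_{i<j}c_{ij}|x_ix_j| .
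\]
Thus some pair satisfies $|px_i|+|px_j|\ge\mu|x_ix_j|>\lambda|x_ix_j|$. By Observation~\ref{obs:beat}, some proposal wins both $x_i$ and $x_j$ against $p$. Hence $\{x_1,x_2,x_3\}$ has no $\beta$-plurality point.
\end{proof}

The bound $E(X)\le4/3$ for normed planes is attained when the unit ball is a regular hexagon. This norm is induced by the $L_1$-metric on the plane $x_1+x_2+x_3=1$ in $\R^3$. The unit vectors $e_1,e_2,e_3$ lie in this plane at mutual distance~$2$. Any point $p$ of the plane has a coordinate $p_i\le1/3$, and then $|pe_i|\ge2(1-p_i)\ge4/3$.

\paragraph{The $L_1$-metric.}
The space $\ell_1^2$ is isometric to $\ell_\infty^2$, so $\beta^*(\ell_1^2)=1$. The next two lemmas settle dimensions three and four.

\begin{lemma}\label{lem:l1-upper}
For every $d\ge3$ we have $\beta^*(\ell_1^d)\le2/3$.
\end{lemma}
\begin{proof}
First note that $\ell_1^d$ is $3$-hyperconvex. Given three points $c_i$ and a feasible $r$, the coordinate-wise median $m$ lies between any two of the points. Either $m$ lies in all three balls or, say, $|mc_1|>r_1$. In the second case, move $m$ towards $c_1$ by $|mc_1|-r_1$. The new point is at distance $r_1$ from $c_1$, and at distance at most $|c_1c_j|-r_1\le r_j$ from $c_j$ for $j=2,3$.

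Now take two voters at the origin $a$, and one voter at each of
\[
 b_1:=e_2+e_3,\qquad b_2:=e_1+e_3,\qquad b_3:=e_1+e_2 .
\]
These four points are at mutual distance $2$. Let $2/3<\beta\le1$, and let $p$ be any point.
\begin{itemize}
\item If $p_k\ge1/2$ for some $k\le3$, then $|pa|+|pb_k|\ge2+2p_k\ge3$. By Observation~\ref{obs:beat}, some proposal wins the three voters $a,a,b_k$.
\item Otherwise $|pb_i|+|pb_j|\ge2+2(1-p_k)>3$ whenever $\{i,j,k\}=\{1,2,3\}$. By Observation~\ref{obs:beat}, some proposal wins the three voters $b_1,b_2,b_3$.
\end{itemize}
In both cases $p$ is not a $\beta$-plurality point.
\end{proof}

The matching bound comes from Gr\"unbaum's computation of the projection constant of $\ell_1^d$~\cite{G60b}. We include the short argument.

\begin{lemma}\label{lem:l1-lower}
For $d\in\{3,4\}$ we have $E(\ell_1^d)\le3/2$.
\end{lemma}
\begin{proof}
Map $x\in\ell_1^d$ to the function $\hat x(\sigma):=\langle\sigma,x\rangle$ on $\{-1,1\}^d$. This is an isometric embedding into $\ell_\infty^{2^d}$. For a function $g$ on $\{-1,1\}^d$, let $Pg:=\mathbb E[g(\sigma)\sigma]\in\R^d$, where $\sigma$ is uniformly random. Then $P\hat x=x$, and
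\[
 \|Pg\|_1=\max_{\tau\in\{-1,1\}^d}\mathbb E\bigl[g(\sigma)\langle\sigma,\tau\rangle\bigr]\ \le\ \|g\|_\infty\cdot\mathbb E|\sigma_1+\dots+\sigma_d|\ =\ \tfrac32\|g\|_\infty
\]
for $d=3$ and $d=4$. Given points $x_i$ and a feasible $r$, finite hyperconvexity of $\ell_\infty^{2^d}$ provides $g$ with $\|g-\hat x_i\|_\infty\le r_i$ for all $i$. Then $\|Pg-x_i\|_1\le\frac32r_i$ for all $i$.
\end{proof}

Combining the lemmas of this section with Gr\"unbaum's bound, we obtain the following theorem.

\begin{theorem}\label{thm:beta}\leavevmode
\begin{enumerate}
\item[(i)] Every $d$-dimensional normed space $X$ satisfies $\beta^*(X)\ge1/E(X)\ge(d+1)/(2d)$.
\item[(ii)] Every normed plane $X$ satisfies $\beta^*(X)=1/E(X)$. The smallest value is $3/4$, and it is attained by the hexagonal norm.
\item[(iii)] We have $\beta^*(\ell_1^3)=\beta^*(\ell_1^4)=2/3$. In particular, no norm on $\R^3$ has a smaller value of $\beta^*$ than the $L_1$-norm.
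\end{enumerate}
\end{theorem}

\section{Concluding Remarks}

Among complete geodesic spaces, finite hyperconvexity is equivalent to the existence of plurality points for all voter sets, to $\beta^*=1$, and to the existence of optimal group-strategyproof rules. Among norms on $\R^d$, it singles out the maximum norm.

Several quantitative questions remain. For $d\ge5$ our results show only that $(d+1)/(2d)\le\beta^*(\ell_1^d)\le2/3$. For $d\ge4$ we do not know whether any norm attains the bound $(d+1)/(2d)$. We also do not know how much more than the factor $3/2$ a group-strategyproof rule must lose, in a general space that is not finitely hyperconvex, as the number of voters grows.

Finally, the converse uses geodesics in an essential way, and it would be interesting to have a counterpart for graphs. The Helly property is sufficient for the existence of Condorcet vertices, by Corollary~\ref{cor:helly}, but the $4$-cycle shows that it is not necessary.

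\begin{thebibliography}{99}\small

\bibitem{ABGH} B.~Aronov, M.~de Berg, J.~Gudmundsson, and M.~Horton. On $\beta$-plurality points in spatial voting games. \emph{ACM Trans. Algorithms} 17(3):24, 2021. arXiv:2003.07513.

\bibitem{AP} N.~Aronszajn and P.~Panitchpakdi. Extension of uniformly continuous transformations and hyperconvex metric spaces. \emph{Pacific J. Math.} 6:405--439, 1956.

\bibitem{Bandelt} H.-J.~Bandelt. Networks with Condorcet solutions. \emph{European J. Oper. Res.} 20:314--326, 1985.

\bibitem{BB} H.-J.~Bandelt and J.-P.~Barth\'elemy. Medians in median graphs. \emph{Discrete Appl. Math.} 8:131--142, 1984.

\bibitem{BGM} M.~de Berg, J.~Gudmundsson, and M.~Mehr. Faster algorithms for computing plurality points. \emph{ACM Trans. Algorithms} 14(3), 2018.

\bibitem{Black} D.~Black. On the rationale of group decision-making. \emph{J. Political Economy} 56:23--34, 1948.

\bibitem{CDO} B.~Cookson, E.~Deltl, and Y.~Oh. Optimally selecting representative agents from a metric space. arXiv:2608.29097, 2026.

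\bibitem{Dress} A.~W.~M.~Dress. Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups. \emph{Adv. Math.} 53:321--402, 1984.

\bibitem{Durier} R.~Durier. Continuous location theory under majority rule. \emph{Math. Oper. Res.} 14(2):258--274, 1989.

\bibitem{FF} A.~Filtser and O.~Filtser. Plurality in spatial voting games with constant $\beta$. \emph{Discrete Comput. Geom.}, 2024. arXiv:2005.04799.

\bibitem{GJ} N.~Gravin and J.~Jia. Approximation guarantees of median mechanism in $\R^d$. arXiv:2502.08578, 2025.

\bibitem{G59} B.~Gr\"unbaum. On some covering and intersection properties in Minkowski spaces. \emph{Pacific J. Math.} 9:487--494, 1959.

\bibitem{G60} B.~Gr\"unbaum. Some applications of expansion constants. \emph{Pacific J. Math.} 10:193--201, 1960.

\bibitem{G60b} B.~Gr\"unbaum. Projection constants. \emph{Trans. Amer. Math. Soc.} 95:451--465, 1960.

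\bibitem{HT} P.~Hansen and J.-F.~Thisse. Outcomes of voting and planning: Condorcet, Weber and Rawls locations. \emph{J. Public Econom.} 16:1--15, 1981.

\bibitem{HK} J.~Hatzl and A.~Karrenbauer. A combinatorial algorithm for the 1-median problem in $\R^d$ with the Chebyshev norm. \emph{Oper. Res. Lett.} 38:383--385, 2010.

\bibitem{Isbell} J.~R.~Isbell. Six theorems about injective metric spaces. \emph{Comment. Math. Helv.} 39:65--76, 1964.

\bibitem{Lind} J.~Lindenstrauss. Extension of compact operators. \emph{Mem. Amer. Math. Soc.} 48, 1964.

\bibitem{MP} B.~Miesch and M.~Pav\'on. Ball intersection properties in metric spaces. arXiv:1610.03307, 2016.

\bibitem{Moulin} H.~Moulin. \emph{Axioms of Cooperative Decision Making}. Cambridge University Press, 1988.

\bibitem{Nachbin} L.~Nachbin. A theorem of the Hahn--Banach type for linear transformations. \emph{Trans. Amer. Math. Soc.} 68:28--46, 1950.

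\bibitem{Plott} C.~R.~Plott. A notion of equilibrium and its possibility under majority rule. \emph{Amer. Econom. Rev.} 57:787--806, 1967.

\bibitem{TM} A.~Tamir and J.~S.~B.~Mitchell. A maximum $b$-matching problem arising from median location models with application to the roommates problem. \emph{Math. Programming} 80:171--194, 1998.

\bibitem{WT} R.~E.~Wendell and S.~J.~Thorson. Some generalizations of social decisions under majority rule. \emph{Econometrica} 42:893--912, 1974.

\end{thebibliography}

\end{document}
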